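\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notation}
\newtheorem{subsec}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Hb}{\overline{H}}
\newcommand{\pit}{\pi_1^{\mathrm{top}}}
\newcommand{\pie}{\pi_1^{\textup{\'et}}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\ssu}{\mathrm{ssu}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ab}{\mathrm{ab}}
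\newcommand{\kerchar}{\mathrm{kerchar}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}

\title[Fundamental group and diffeomorphism type]
{The fundamental group and the diffeomorphism type\\
of a homogeneous space of an algebraic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=G/H$ be a homogeneous space of a connected algebraic group over $\C$.
For linear $G$ we give an algebraic formula for the group $\pit(X)$, abelian or
not, valid for every stabilizer $H$. The only transcendental datum in it is the
system of roots of unity $e^{2\pi i/n}$. In characteristic $p$ the formula gives
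the prime-to-$p$ \'etale fundamental group. We then show that the same datum
determines the smooth manifold $X(\C)$: for any $G$, linear or not, and any
automorphism $\tau$ of $\C$ that fixes the roots of unity, $X(\C)$ and
$(\tau X)(\C)$ are diffeomorphic. Up to complex conjugation, no other
automorphism has this property, even if one asks only for a homotopy
equivalence, and only for spaces with infinite cyclic fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

The topological fundamental group of a connected complex linear algebraic group
is determined by its root datum; see Borovoi \cite{Bor98}. Borovoi and Demarche
\cite{BD} studied the analogous question for a homogeneous space $X=G/H$ of such
a group. They showed that $\pit(X)$ has an algebraic definition when it is
abelian. They also expressed it through the character groups of $G$ and $H$,
assuming that $\Pic(G)=0$ and that the common kernel $H^\kerchar$ of the
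characters of $H$ is connected. The \'etale results were developed by Demarche
\cite{Dem} and, for connected $H$, by Demarche and Szamuely \cite{DS}. The
topological results were developed by Borovoi \cite{Bor23}, who removed the
condition on $\Pic(G)$ for connected $H$ and computed $\pi_2$ in general.
Borovoi and Cornulier \cite{BC} treated finite $H$, and found that $\pit(X)$ can
change when $X$ is conjugated by an automorphism of $\C$.

In this article we compute $\pit(X)$ for every homogeneous space of a linear
group, and we isolate the one transcendental ingredient. We then prove that this
ingredient, together with the algebraic variety, determines the diffeomorphism
type of $X(\C)$. For this second result $G$ need not be linear.

\begin{subsec}
Algebraic groups are smooth and are defined over an algebraically closed field
$k$ of characteristic $p\ge0$. Reductive groups may be disconnected. For a
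complex variety $X$ and $\tau\in\Aut(\C)$, we denote by $\tau X$ the base change
of $X$ along $\tau$, and by $\tau$ also the natural bijection
$X(\C)\to(\tau X)(\C)$. Let $\chi\colon\Aut(\C)\to\Zhat^\times$ be the
cyclotomic character. Thus $\chi(\tau)=1$ means that $\tau$ fixes every root of
unity.
\end{subsec}

\begin{notations}
We keep the notation of \cite{BD}. If $G$ is connected and linear, then $G^\uu$
is its unipotent radical, $G^\red=G/G^\uu$, and $G^\sss$ is the derived group of
$G^\red$, with simply connected cover $G^\ssc$. We put $G^\tor=G^\red/G^\sss$
and $G^\ssu=\ker[G\to G^\tor]$. We write $\widehat H$ for the character group of
$H$ and $S_*$ for the cocharacter group of a torus $S$. For an abelian group
$A$ we put $A(-1)=\Hom(\pit(\C^\times,1),A)$.

Let $R\subset\Q$ be the ring of fractions with denominator prime to $p$, with
$R=\Q$ if $p=0$. Fix a homomorphism $\zeta\colon R\to k^\times$ with kernel
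$\Z$. Over $\C$ the standard choice is $\zeta(r)=\exp(2\pi i r)$. For every
torus $S$ we obtain a homomorphism
\[
e\colon S_*\otimes R\to S(k),\qquad \lambda\otimes r\mapsto\lambda(\zeta(r)),
\]
whose kernel is $S_*$ and whose image is the torsion subgroup.
\end{notations}

\begin{subsec}\label{ss:Pi}
Let $X$ be a homogeneous space of a connected linear algebraic group $G$, and let
$x\in X(k)$. We may assume that $G^\sss$ is simply connected, which means that
$\Pic(G)=0$. Indeed, $G$ can be replaced by $G\times_{G^\red}(G^\ssc\times Z)$,
where $Z$ is the radical of $G^\red$. This costs nothing, because we impose no
condition on the reduced stabilizer $H$ of $x$.

Let $H_1$ be the reduced identity component of $H\cap G^\ssu$. Put
\[
T=G^\tor,\qquad \Hb=H/H_1,\qquad S=\Hb^{\,0}.
\]
The projection $t\colon G\to T$ induces a homomorphism $t\colon\Hb\to T$ with
finite kernel, and $S$ is a central torus of $\Hb$ (Lemma \ref{l:ext}). We define
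\begin{align*}
E&=\{(h,v)\in\Hb(k)\times(T_*\otimes R)\ :\ t(h)=e(v)\},\\
\Pi_\zeta(G,H)&=E\,/\,\{(e(w),t_*w)\ :\ w\in S_*\otimes R\}.
\end{align*}
\end{subsec}

\begin{theorem}[Theorem \ref{t:pi1}]\label{t:pi1-intro}
Let $X$ be any homogeneous space of a connected linear algebraic group,
presented as in \S\,\ref{ss:Pi}.
\begin{enumerate}[\upshape(i)]
\item If $k=\C$ and $\zeta$ is standard, there is a canonical isomorphism of
groups
\[
\pit(X,x)\cong\Pi_\zeta(G,H).
\]
\item For any $k$ and $\zeta$, the maximal prime-to-$p$ quotient
$\pie(X,x)^{(p')}$ is canonically isomorphic to the prime-to-$p$ completion of
$\Pi_\zeta(G,H)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[\S\,\ref{ss:cor}]\label{c:pi1}
Let $k=\C$ and $\Delta=T_*/t_*S_*$.
\begin{enumerate}[\upshape(a)]
\item The group $\pit(X,x)$ is abelian if and only if $\Hb$ is commutative. In
that case there is a canonical isomorphism
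\[
\pit(X,x)(-1)\cong\Ext^0_\Z(\widehat G\to\widehat H,\Z),
\]
the complex being placed in degrees $0$ and $1$.
\item In general $\pit(X,x)$ is a central extension of $\pi_0(H)$ by $\Delta$.
Replacing $X$ by $\tau X$ multiplies the class of this extension in
$H^2(\pi_0(H),\Delta)$ by $\chi(\tau)$.
\end{enumerate}
\end{corollary}

If $H^\kerchar$ is connected, it lies in $H_1$, so $\Hb$ is commutative. Hence (a)
contains the formula of \cite{BD} and \cite[Theorem 1.1]{Bor23}, and gives its
exact range of validity. This range is strictly larger. For example, let
$H=\Gm\cdot Q_8\subset\GL_2\subset G=\SL_3$, with $Q_8$ the quaternion group.
Then $\Hb=(\Z/2)^2$ and $H^\kerchar=\{\pm1\}$. For finite $H$,
Theorem \ref{t:pi1-intro}(i) is the fibre product formula of \cite{BC}.

\begin{subsec}
By Corollary \ref{c:pi1}(b), an automorphism $\tau$ with $\chi(\tau)=1$ does not
change $\pit(X)$. This much can also be extracted from the description of
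$\pit(X)$ by algebraic loops in \cite{BD}. That description breaks down for
non-linear groups, as is noted there, and it concerns the fundamental group
only. The next theorem has neither limitation.
\end{subsec}

\begin{theorem}[Theorem \ref{t:diff}]\label{t:diff-intro}
Let $X$ be a homogeneous space of a connected algebraic group over $\C$, not
necessarily linear. If $\tau\in\Aut(\C)$ fixes the roots of unity, then $X(\C)$
and $(\tau X)(\C)$ are diffeomorphic.
\end{theorem}

\begin{corollary}[\S\,\ref{ss:field}]\label{c:field}
Let $X$ be a homogeneous space of a connected algebraic group over a finitely
generated field $F$ of characteristic $0$. Let $F_0$ be the largest subfield of
$F$ that is an abelian extension of $\Q$. Then the diffeomorphism type of
$(X\times_{F,\sigma}\C)(\C)$ depends only on the restriction of
$\sigma\colon F\hookrightarrow\C$ to $F_0$.
\end{corollary}

One cannot replace ``diffeomorphic'' by ``isomorphic'', as elliptic curves show.
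Nor does the proof proceed by descending $(G,H)$ to $\Q^\ab$. Even a
homomorphism from a finite group to $\SO_n$ need not be conjugate to its
transform by $\tau$, since orthogonal discriminants can generate non-abelian
fields; see the case of $J_1$ in \cite{NP}. (This remark is not used below.)

The hypothesis on $\tau$ is optimal up to complex conjugation, even for the
spaces considered in \cite{BD}.

\begin{theorem}[Theorem \ref{t:sharp}]\label{t:sharp-intro}
For $\tau\in\Aut(\C)$ the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\chi(\tau)=\pm1$;
\item $X(\C)$ and $(\tau X)(\C)$ are diffeomorphic for every homogeneous space
$X$ of a connected algebraic group;
\item $X(\C)$ and $(\tau X)(\C)$ are homotopy equivalent for every affine
$X=G/H$ with $G$ linear, $\Pic(G)=0$, $H^\kerchar$ connected and
$\pit(X)\cong\Z$.
\end{enumerate}
\end{theorem}

Thus the invariance of an abelian $\pit(X)$ under all of $\Aut(\C)$, proved in
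\cite{BD}, does not extend to the homotopy type. We do not know whether the
dependence on $\chi(\tau)$ can occur when $H$ is connected.

\begin{subsec}
The proof of Theorem \ref{t:diff-intro} starts from Sullivan's Galois action on
completed classifying spaces \cite{Sul}. Using the rigidity theorems of
Jackowski, McClure and Oliver \cite{JMO92,JMO95}, we show that for
$\chi(\tau)=1$ this action is realized by isomorphisms of groups. It follows
that an embedding of reductive groups and its conjugate induce homotopic maps of
classifying spaces. The resulting homotopy equivalence of compact homogeneous
spaces has trivial normal invariant. Mostow's fibration and Wall's $\pi$--$\pi$
theorem then produce the diffeomorphism.
\end{subsec}

The article is organized as follows. Section \ref{s:pi1} proves
Theorem \ref{t:pi1-intro} and Corollary \ref{c:pi1}. Section \ref{s:B} treats
classifying spaces, and Section \ref{s:surgery} contains the surgery argument.
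In Section \ref{s:triples} we attach auxiliary reductive data to $X$. In
Section \ref{s:conj} we prove Theorems \ref{t:diff-intro}
and \ref{t:sharp-intro} and Corollary \ref{c:field}.

\section{The fundamental group}\label{s:pi1}

In this section we prove Theorem \ref{t:pi1-intro} and Corollary \ref{c:pi1}. We
use the notation of \S\,\ref{ss:Pi} and put $\Pi=\Pi_\zeta(G,H)$ and
$\Delta=T_*/t_*S_*$.

\begin{lemma}\label{l:ext}
The group $S$ is a central torus of $\Hb$. The maps $v\mapsto(1,v)$ and
$(h,v)\mapsto h$ induce a central extension
\begin{equation}\label{e:ext}
1\to\Delta\to\Pi\to\pi_0(H)\to1 .
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $t$ on $\Hb(k)$ is finite and contains all commutators. So for
$h\in\Hb(k)$ the map $s\mapsto[h,s]$ is constant on the connected group $S$, and
$S$ is central. The unipotent radical of $S$ lies in the kernel of $t$, so it is
trivial and $S$ is a torus.

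An element $h$ is the first coordinate of an element of $E$ if and only if
$t(h)$ has finite order, that is, if and only if $h$ has finite order. Every
component of $\Hb$ contains such an element, because $S(k)$ is central and
divisible. Hence $\Pi\to\pi_0(H)$ is onto. If $(h,v)\in E$ and $h\in S(k)$, then
$h=e(w)$ with $w\in S_*\otimes R$. In that case $(h,v)$ is equivalent to
$(1,v-t_*w)$, and $v-t_*w\in T_*$. Finally, $(1,v)$ is trivial in $\Pi$ if and
only if $v=t_*w$ with $e(w)=1$, that is, $v\in t_*S_*$.
\end{proof}

\begin{theorem}\label{t:pi1}
\textup{(i)} For $k=\C$ and standard $\zeta$, we have $\pit(X,x)\cong\Pi$
canonically.

\textup{(ii)} In general $\pie(X,x)^{(p')}$ is canonically the prime-to-$p$
completion of $\Pi$.
\end{theorem}

\begin{proof}
(i) Extend $e$ to $T_*\otimes\C$ and $S_*\otimes\C$ by the exponential function.
The Lie group
\[
\widetilde G=\{(g,v)\in G(\C)\times(T_*\otimes\C):t(g)=e(v)\}
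\]
is an extension of $T_*\otimes\C$ by $G^\ssu(\C)$, so it is simply connected. It
acts transitively on $X(\C)$. If $\widetilde H$ is the stabilizer of $x$, then
$\pit(X,x)=\pi_0(\widetilde H)=\pi_0(E_\C)$, where
\[
E_\C=\widetilde H/H_1(\C)=\{(h,v)\in\Hb(\C)\times(T_*\otimes\C):t(h)=e(v)\}.
\]
The group $E_\C$ is a covering of $\Hb(\C)$ with kernel $T_*$. The image of
$S_*\otimes\C$ under $w\mapsto(e(w),t_*w)$ is connected and has the same
dimension as $E_\C$, so it is the identity component. It meets $T_*$ in
$t_*S_*$. Thus $\pi_0(E_\C)$ is an extension of $\pi_0(H)$ by $\Delta$. By
\eqref{e:ext}, the inclusion $E\subset E_\C$ induces an isomorphism
$\Pi\cong\pi_0(E_\C)$.

(ii) The map $G/H\to X$ is finite, surjective and radicial, so we may assume
$X=G/H$. For $n$ prime to $p$ put
\[
G_n=\{(g,y)\in G\times T:t(g)=y^n\}.
\]
This group is connected, being an extension of $T$ by $G^\ssu$, and $G_n\to G$ is
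an \'etale isogeny with kernel $T[n]$. Let $H_n$ be the preimage of $H$. Then
$X_n=G_n/H_n^0$ is a pointed connected Galois cover of $X$ with group
$\pi_0(H_n)=\pi_0(H_n/H_1)$.

The identity component of $H_n/H_1$ consists of the pairs $(s^n,t(s))$ with
$s\in S$. Hence $\pi_0(H_n)$ is an extension of $\pi_0(H)$ by
$T[n]/t(S[n])\cong\Delta/n\Delta$. Comparing with \eqref{e:ext}, we see that
$(h,v)\mapsto(h,e(v/n))$ induces isomorphisms
\[
\Pi/n\Delta\cong\pi_0(H_n),
\]
compatible with the maps $G_{nm}\to G_n$, $(g,y)\mapsto(g,y^m)$.

Every finite quotient of $\Pi$ of order $n$ factors through $\Pi/n\Delta$. It
therefore remains to show that every pointed connected Galois cover $Y\to X$ of
degree prime to $p$ is dominated by some $X_n$. We argue as in \cite{BrSz} and
\cite{BD}. The component $G'$ of $G\times_XY$ through the base point is a Galois
cover of $G$ of some degree $n$ prime to $p$. By Miyanishi's theorem
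\cite[Proposition 1.1(a)]{BrSz}, such a cover is a central isogeny. It splits
over $G^\ssu$, which is an extension of a simply connected semisimple group by a
connected unipotent group. So it is the pullback of an isogeny of degree $n$
onto $T$, and is dominated by $G_n$. We obtain a pointed $X$-morphism
$G_n\to Y$. It is right $H_n^0$-invariant, since two pointed lifts to $Y$ of the
map $G_n\times H_n^0\to X$ coincide. Hence it factors through $X_n$.
\end{proof}

\begin{subsec}\label{ss:cor}
\emph{Proof of Corollary \ref{c:pi1}.}
(a) The commutator of $(h,v)$ and $(h',v')$ is $([h,h'],0)$. As $t_*$ is
injective, it is trivial in $\Pi$ only if $[h,h']=1$. Since $\Hb(\C)$ is
generated by the central subgroup $S(\C)$ and the image of $E$, the first
assertion follows.

Suppose that $\Hb$ is commutative, hence diagonalizable, and let $A$ be its
character group. Then $\zeta$ identifies the torsion subgroup of $\Hb(\C)$ with
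$\Hom(A,\Q/\Z)$. By its definition, $\Pi$ is the middle cohomology of
\[
\Hom(A,\Q)\to\Hom(A,\Q/\Z)\oplus\Hom(\widehat G,\Q)\to\Hom(\widehat G,\Q/\Z).
\]
This is $\Ext^0_\Z(\widehat G\to A,\Z)$, computed with the injective resolution
$\Q\to\Q/\Z$. The group $\widehat H/A$ embeds in the character group of the
connected group $H_1$, so it is free of finite rank. Replacing $A$ by
$\widehat H$ therefore does not change $\Ext^0$. Changing $i$ to $-i$ changes the
resulting isomorphism by a sign, which accounts for the twist $(-1)$.

(b) The extension is \eqref{e:ext}. Choose $(h_a,v_a)\in E$ above each
$a\in\pi_0(H)$, and write $h_ah_bh_{ab}^{-1}=e(w_{a,b})$ with
$w_{a,b}\in S_*\otimes\Q$. The class of the extension is represented by the
cocycle
\[
(a,b)\mapsto v_a+v_b-v_{ab}-t_*w_{a,b}\in T_* \pmod{t_*S_*}.
\]
Let $u$ be an integer congruent to $\chi(\tau)$ modulo $|\pi_0(H)|$ and modulo a
common denominator of the $v_a$ and $w_{a,b}$. For $\tau X$ we may use the
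elements $\tau h_a$, $uv_a$ and $uw_{a,b}$. The cocycle is then multiplied by
$u$. \qed
\end{subsec}

\section{Classifying spaces}\label{s:B}

In this section $k=\C$ and $\chi(\tau)=1$. We write $BH$ for the classifying
space of the Lie group $H(\C)$. Our aim is Proposition \ref{p:B}.

\begin{subsec}\label{ss:facts}
We use three known results. Let $H$ be a reductive group.

(a) \emph{Completion} \cite[\S3]{Sul}. The profinite completion
$\kappa\colon BH\to BH^\wedge$ is an isomorphism on $\pi_1=\pi_0(H)$, and
$\pi_j(BH^\wedge)=\pi_j(BH)\otimes\Zhat$ for $j\ge2$. The universal cover of
$BH^\wedge$ is $(BH^0)^\wedge=\prod_\ell(BH^0)^\wedge_\ell$.

(b) \emph{Galois action} \cite{AM}, \cite{Sul}, \cite[\S8]{Fri}. The space
$BH^\wedge$ is naturally equivalent to the completed \'etale homotopy type of
the simplicial scheme $B_\bullet H$. The isomorphism of abstract simplicial
schemes $B_\bullet H\cong B_\bullet(\tau H)$ thus gives a pointed homotopy
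equivalence
\[
\theta_H\colon BH^\wedge\to B(\tau H)^\wedge ,
\]
natural in $H$ up to pointed homotopy. For finite $H$ it is induced by the
isomorphism $\tau\colon H(\C)\to(\tau H)(\C)$.

(c) \emph{Rigidity} \cite{JMO92,JMO95}, \cite[Theorems 1.3 and 1.4]{DW}; see
also \cite[Theorem 1.2]{AG}. Suppose that $H$ is connected, with maximal torus
$T$ and centre $Z$, and let $\ell$ be a prime. A self-equivalence of
$BH^\wedge_\ell$ whose restriction to $BT$ is homotopic to the canonical map is
homotopic to the identity. Moreover, the multiplication $Z\times H\to H$ induces
a weak equivalence from $BZ^\wedge_\ell$ to the component of the canonical map
in $\Map(BH,BH^\wedge_\ell)$.
\end{subsec}

\begin{lemma}\label{l:unique}
Let $H$ and $G$ be reductive. Two maps $BH\to BG$ whose composites with $\kappa$
are homotopic are themselves homotopic.
\end{lemma}

\begin{proof}
The homotopy fibre $F$ of $BG\to BG^\wedge$ is also that of
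$BG^0\to(BG^0)^\wedge$. It is therefore connected and simple, and
$\pi_j(F)=\pi_{j+1}(BG)\otimes(\Zhat/\Z)$. These groups are $\Q$-vector spaces,
and they vanish except for finitely many odd $j$. We may regard $\kappa$ as a
fibration and the two maps as lifts of one map. The obstructions to a vertical
homotopy lie in the groups $H^j(BH,\pi_j(F))$, with local coefficients. These
embed in $H^j(BH^0,\pi_j(F))$, which is zero because $BH^0$ has no rational
homology in odd degrees.
\end{proof}

Call an isomorphism of algebraic groups $\phi\colon H\to\tau H$
\emph{admissible} if it agrees with $\tau$ on $\pi_0(H)$ and on the torsion
points of some maximal torus.

\begin{lemma}\label{l:adm}
Every reductive group $H$ has an admissible isomorphism.
\end{lemma}

\begin{proof}
Put $\Gamma=\pi_0(H)$ and $Z=Z(H^0)$. Choose a pinning of $H^0$ with maximal
torus $T$. Following de Siebenthal \cite{dS}, consider the subgroup $N\subset H$
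that preserves the pinning. It is an extension of $\Gamma$ by $Z$. Since
$Z/Z_\tors$ is uniquely divisible,
$H^2(\Gamma,Z)=\varinjlim_n H^2(\Gamma,Z[n])$. Hence $N$ contains a finite
subgroup $\Phi$ that maps onto $\Gamma$.

Give $\tau H^0$ the conjugate pinning. There is a unique isomorphism of pinned
groups $\phi^0\colon H^0\to\tau H^0$ with $(\tau\lambda)\circ\phi^0=\lambda$ for
all $\lambda\in\widehat T$. For $y\in T_\tors$ the number $\lambda(y)$ is a root
of unity, so
\[
(\tau\lambda)(\phi^0y)=\lambda(y)=\tau(\lambda(y))=(\tau\lambda)(\tau y).
\]
Thus $\phi^0=\tau$ on $T_\tors$, and in particular on
$\Phi\cap H^0\subset Z_\tors$. For $z\in\Phi$, the pinned isomorphisms
$\phi^0\circ\Int(z)$ and $\Int(\tau z)\circ\phi^0$ agree on root data, so they
are equal. Therefore $\phi(hz)=\phi^0(h)\,\tau z$, for $h\in H^0$ and
$z\in\Phi$, is a well-defined admissible isomorphism.
\end{proof}

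\begin{lemma}\label{l:realize}
Let $\phi\colon H\to\tau H$ be admissible. There is a $1$-cocycle
$c\colon\pi_0(H)\to Z(H^0)$ such that the automorphism $\alpha(h)=c(hH^0)\,h$ of
$H$ satisfies
\[
\kappa\circ B(\phi\circ\alpha)\simeq\theta_H\circ\kappa .
\]
\end{lemma}

\begin{proof}
Put $\Gamma=\pi_0(H)$ and $Z=Z(H^0)$, and consider the pointed map
\[
g=(B\phi^\wedge)^{-1}\circ\theta_H\circ\kappa\colon BH\to BH^\wedge .
\]
We must find $c$ with $g\simeq\kappa\circ B\alpha$. By naturality for
$H\to\Gamma$, the map $g$ is the identity on $\pi_1$. We may therefore regard it
as a map of fibrations over $B\Gamma$. By naturality for $H^0\subset H$, its
restriction to the fibre is the analogous map $g^0\colon BH^0\to(BH^0)^\wedge$.

We claim that $g^0\simeq\kappa$. Let $T$ be a maximal torus on whose torsion
points $\phi=\tau$. The restriction of $g^0$ to $BT$ factors through the
analogous map $g_T\colon BT\to BT^\wedge=K(T_*\otimes\Zhat,2)$. By naturality
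for $T[n]\subset T$, the maps $g_T$ and $\kappa$ are homotopic on each $BT[n]$.
The restriction map $H^2(BT,\Zhat)\to\prod_nH^2(BT[n],\Zhat)$ is injective, so
$g_T\simeq\kappa$. The claim now follows from \S\,\ref{ss:facts}(c), applied at
each prime.

Let $\mathcal M\to B\Gamma$ be the fibration whose fibre at $b$ is the component
of $\kappa$ in the space of maps from the fibre of $BH$ at $b$ to the fibre of
$BH^\wedge$ at $b$. By the claim, $g$ is a section of $\mathcal M$. By
\S\,\ref{ss:facts}(c), the fibre of $\mathcal M$ is $BZ^\wedge$. The homomorphism
\[
(Z_\tors\rtimes\Gamma)\times_\Gamma H\to H,\qquad ((z,\gamma),h)\mapsto zh,
\]
gives by adjunction a map $\mu\colon B(Z_\tors\rtimes\Gamma)\to\mathcal M$ over
$B\Gamma$. On fibres it is the natural map $BZ_\tors\to BZ^\wedge$. If
$r=\dim Z$, the homotopy fibre of the latter is a $K(A,1)$, where $A$ is an
abelian extension of $(\Zhat/\Z)^r$ by $\Q^r$. So $A$ is a $\Q$-vector space.

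The only obstruction to lifting the section $g$ through $\mu$ lies in
$H^2(\Gamma,A)=0$. Hence $g$ comes, up to homotopy, from a section of
$B(Z_\tors\rtimes\Gamma)\to B\Gamma$. Such a section is vertically homotopic to
one induced by a homomorphism $\gamma\mapsto(c(\gamma),\gamma)$. The
corresponding map $BH\to BH^\wedge$ is $\kappa\circ B\alpha$.
\end{proof}

\begin{proposition}\label{p:B}
Let $\chi(\tau)=1$. One can choose an isomorphism $\phi_H\colon H\to\tau H$ for
each reductive group $H$ in such a way that
\begin{equation}\label{e:B}
B(\tau\rho\circ\phi_H)\simeq B(\phi_G\circ\rho)\colon BH\to B(\tau G)
\end{equation}
for every homomorphism of reductive groups $\rho\colon H\to G$. For the group
$\OO_n$ with $n\ge3$, identified with $\tau\OO_n$ through its standard
$\Q$-structure, one can take the identity.
\end{proposition}

\begin{proof}
Take $\phi_H=\phi\circ\alpha$ as in Lemmas \ref{l:adm} and \ref{l:realize}. By
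naturality of $\theta$,
\[
\kappa\circ B(\tau\rho\circ\phi_H)
\simeq B(\tau\rho)^\wedge\circ\theta_H\circ\kappa
\simeq\theta_G\circ\kappa\circ B\rho
\simeq\kappa\circ B(\phi_G\circ\rho).
\]
Lemma \ref{l:unique} gives \eqref{e:B}.

The identity of $\OO_n$ is admissible, because the torsion points of the
standard maximal torus have coordinates in $\Q^\ab$. We may thus take
$\phi_{\OO_n}=\alpha$, for a cocycle $c$ with values in
$Z(\SO_n)\subset\{\pm1\}$. Suppose that $c$ is non-trivial. Let
$\rho\colon\Z/2\to\OO_n$ be given by a diagonal reflection $s$. Then
$\tau\rho=\rho$ and $\alpha(s)=-s$, while $B\rho\simeq B(\alpha\circ\rho)$ by
\eqref{e:B}. The total Stiefel--Whitney classes of $\rho$ and $\alpha\circ\rho$
in $\mathbb F_2[y]$ are $1+y$ and $(1+y)^{n-1}$. They differ for $n\ge3$, which
is a contradiction.
\end{proof}

\section{Homogeneous vector bundles}\label{s:surgery}

In this section we pass from homotopies of classifying maps to diffeomorphisms.

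\begin{subsec}\label{ss:normal}
A homotopy equivalence $f\colon(M_0,\partial M_0)\to(M_1,\partial M_1)$ of
compact smooth manifolds has a normal invariant
$\eta(f)\in[M_1,\mathrm{G}/\mathrm{O}]$; see \cite[\S10]{Wall}. It depends only
on the $h$-cobordism class of $f$, and it vanishes for a diffeomorphism. We use
two further properties.

(a) Let $f$ be a smooth homotopy equivalence of closed manifolds, and let
$q\colon P\to M_1$ be a smooth bundle with compact fibre, possibly with
boundary. Then the map $f^*P\to P$ has normal invariant $q^*\eta(f)$. Indeed,
$\eta(f)$ is represented by a proper fibre homotopy equivalence of vector
bundles over $M_1$ for which the transverse preimage of the zero section is $f$.
This description pulls back along the submersion $q$.

(b) Suppose that $M_1$ and $\partial M_1$ are connected, that $\dim M_1\ge6$,
and that $\pi_1(\partial M_1)\to\pi_1(M_1)$ is an isomorphism. Then a simple
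homotopy equivalence of pairs $f$ with $\eta(f)=0$ is homotopic to a
diffeomorphism. This is the $\pi$--$\pi$ theorem \cite[Theorem 3.3]{Wall},
combined with the $s$-cobordism theorem.
\end{subsec}

\begin{proposition}\label{p:surgery}
Let $L$ and $K$ be compact Lie groups, with $K$ connected. For $j=0,1$ let
$\rho_j\colon L\to K$ be an embedding and $\nu_j\colon L\to\OO(n)$ a
representation. Assume that $B\rho_0\simeq B\rho_1$ and $B\nu_0\simeq B\nu_1$,
that $n\ge3$, and that $\dim K-\dim L+n\ne5$. Then the two manifolds
$K\times_L\R^n$ defined by $(\rho_0,\nu_0)$ and $(\rho_1,\nu_1)$ are
diffeomorphic.
\end{proposition}

\begin{proof}
Let $K_j$ be $K$ with the left action of $L$ through $\rho_j$, and put
$M_j=L\backslash K_j$. The manifolds to be compared are the total spaces of the
vector bundles $\xi_j$ on $M_j$ associated with $K_j$ and $\nu_j$.

\emph{Step 1: a homotopy equivalence.} The principal $K$-bundles
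$L\backslash(EL\times K_j)$ over $BL$ are isomorphic. An isomorphism has the
form $[y,z]\mapsto[y,g(y)z]$, where $g\colon EL\to K$ satisfies
\[
g(ly)=\rho_1(l)\,g(y)\,\rho_0(l)^{-1}\qquad(l\in L).
\]
Choose an $L$-map $s\colon K_0\to EL$. Then $F(z)=g(s(z))z$ is an $L$-map
$K_0\to K_1$. The induced map $f\colon M_0\to M_1$ is the composite of homotopy
equivalences
\[
M_0\to L\backslash(EL\times K_0)\to L\backslash(EL\times K_1)\to M_1 .
\]
After an $L$-homotopy we may assume that $F$ is smooth. Since $F$ is a map of
principal $L$-bundles and $B\nu_0\simeq B\nu_1$, we have $f^*\xi_1\cong\xi_0$.

If $\dim M_1\le1$, then $f$ is homotopic to a diffeomorphism and we are done.
Otherwise $\dim M_1+n\ge6$, and we assume this from now on.

\emph{Step 2: $\eta(f)=0$.} Choose a real Stiefel manifold $U$ which is
$(\dim M_1)$-connected and on which $L$ acts freely. Put
$P_j=L\backslash(U\times K_j)$. The projection $q\colon P_1\to M_1$ is a bundle
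with fibre $U$, so it has a section. The map
\[
\tilde f\colon P_0\to P_1,\qquad [u,z]\mapsto[u,F(z)],
\]
identifies $P_0$ with $f^*P_1$. Hence $\eta(\tilde f)=q^*\eta(f)$.

Now choose an $L$-map $s'\colon U\to EL$. The two $L$-maps
$U\times K_0\to EL$ given by $s(z)$ and $s'(u)$ are $L$-homotopic. So $\tilde f$
is homotopic to the map $[u,z]\mapsto[u,g(s'(u))z]$. This is an isomorphism of
principal $K$-bundles over $L\backslash U$, and it is therefore homotopic to a
diffeomorphism. Thus $q^*\eta(f)=0$. Since $q$ has a section, $\eta(f)=0$.

\emph{Step 3: the disc bundles.} Let $D_j$ be the disc bundle of $\xi_j$. The
map $h\colon D_0\cong f^*D_1\to D_1$ is a homotopy equivalence of pairs, and
$\eta(h)=0$ by \S\,\ref{ss:normal}(a). As $n\ge3$, the boundary $\partial D_j$
is connected and $\pi_1(\partial D_j)=\pi_1(D_j)$.

Glue an $h$-cobordism $Y$ to $D_0$ along $\partial D_0$. Retracting $Y$ onto
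$\partial D_0$ and applying $h$ gives a homotopy equivalence of pairs
$h'\colon D_0\cup Y\to D_1$. It is $h$-cobordant to $h$, so $\eta(h')=0$. Choose
the torsion of $Y$ so that $h'$ has zero Whitehead torsion. By duality, and
because the fundamental groups agree, $h'$ is then simple on the boundary too.
By \S\,\ref{ss:normal}(b), $D_0\cup Y$ is diffeomorphic to $D_1$. Finally,
$\dim Y\ge6$, so $Y$ minus its outer boundary is diffeomorphic to
$\partial D_0\times[0,1)$ by \cite{Sta}. Hence $D_0$ and $D_1$ have
diffeomorphic interiors.
\end{proof}

\section{Auxiliary triples}\label{s:triples}

In this section $k=\C$. We attach to a homogeneous space some reductive data
that determine its diffeomorphism type, and we study their conjugates.

\begin{subsec}
A \emph{triple} $(G',J,W)$ consists of a connected reductive group $G'$, a
reductive subgroup $J$, and an orthogonal representation $W$ of $J$. Choose
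maximal compact subgroups $L\subset K$ of $J\subset G'$, and a real
representation $V$ of $L$ with $V\otimes\C\cong W$. The \emph{manifold of the
triple} is $K\times_LV$. Any two choices of $L\subset K$ are conjugate, and $V$
is determined by the character of $W$. So this manifold is well defined up to
diffeomorphism.
\end{subsec}

\begin{subsec}\label{ss:triple}
\emph{Construction of the triple of $X$.}
Let $X=G/H$, with $G$ a connected algebraic group. We may assume that the action
is faithful, and then $H$ is linear; see \cite[\S3]{BrSz}. Let $G^\uu$ be the
unipotent radical of the largest connected linear subgroup of $G$. The connected
centre $C$ of $G/G^\uu$ is a semi-abelian variety. By Rosenlicht's
decomposition, $G/G^\uu$ is the almost direct product of $C$ and a semisimple
group. After replacing $G$ by a finite cover, which keeps $H$ linear, we have
\[
G/G^\uu=G^\ssc\times C
\]
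with $G^\ssc$ semisimple and simply connected. Let $J$ be a Levi subgroup of $H$
\cite{Mos56}. It embeds in $G^\ssc\times C$.

Let $C_0$ be the maximal torus of $C$ and $A=C/C_0$. Put
$\Lambda=H_1(C(\C),\Z)$. The maximal compact subgroup of $C(\C)$ is
$(\Lambda\otimes\R)/\Lambda$, and its complexification is the torus
$C^\flat=\Lambda\otimes\Gm$. The image of $J$ in $C$ is linear, so it lies in
$C_0\cdot C[m]$ for some $m$. There is a unique embedding of algebraic groups
\[
\iota\colon C_0\cdot C[m]\to C^\flat
\]
that is the identity on the maximal compact subgroup. On $C_0$ it is given by
the inclusion $C_{0*}\subset\Lambda$. On $C[m]=\Lambda/m\Lambda$ it is
$\lambda\mapsto\lambda\otimes\exp(2\pi i/m)$. Through $\iota$ we regard $J$ as a
subgroup of the reductive group
\[
G^\flat=G^\ssc\times C^\flat .
\]

Let $L$ be a maximal compact subgroup of $J$, hence of $H$, and let $K\supset L$
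be a maximal compact subgroup of $G(\C)$. Then $K$ maps isomorphically onto a
maximal compact subgroup of $G^\ssc\times C$. Thus $J\subset G^\flat$ is the
complexification of $L\subset K$.

We now apply Mostow's theorem \cite{Mos55,Mos62}: the quotient of a connected
Lie group by a closed subgroup with finitely many components is diffeomorphic to
$K\times_LV$, where $L\subset K$ are maximal compact subgroups and $V$ is the
normal space to the orbit $K/L$ at the base point. Put $W=V\otimes\C$. Then
$X(\C)$ is diffeomorphic to the manifold of $(G^\flat,J,W)$. Since
$T_xX\cong(\Lie K/\Lie L)\oplus V$ as real representations of $L$, we have
\begin{equation}\label{e:W}
[W]=[T_xX]+[(T_xX)^*]-[\Lie G^\flat]+[\Lie J]
\end{equation}
in the representation ring of $J$.
\end{subsec}

\begin{lemma}\label{l:conj}
If $\chi(\tau)=1$, then $(\tau X)(\C)$ is diffeomorphic to the manifold of the
conjugate triple $(\tau(G^\flat),\tau J,\tau W)$.
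\end{lemma}

\begin{proof}
Apply \S\,\ref{ss:triple} to $\tau G$, $\tau H$ and $\tau J$. We obtain a
lattice $\Lambda'=H_1((\tau C)(\C),\Z)$ and an embedding $\iota'$. It suffices
to find an isomorphism $\beta\colon\tau(C^\flat)\to(\tau C)^\flat$ with
$\beta\circ\tau\iota=\iota'$, since \eqref{e:W} then identifies the
representations.

The cocharacter group of $\tau(C^\flat)$ is $\Lambda$, and $\tau$ fixes
$\exp(2\pi i/m)$. So we need an isomorphism $\Lambda\to\Lambda'$ that extends the
identification $C_{0*}=(\tau C_0)_*$ and reduces modulo $m$ to the map
\[
\tau_*\colon\Lambda/m\Lambda=C[m]\to(\tau C)[m]=\Lambda'/m\Lambda'.
\]
Let $a=\dim A$. Complete a basis of $C_{0*}$ to bases of $\Lambda$ and
$\Lambda'$, using lifts of bases of $H_1(A(\C),\Z)$ and $H_1((\tau A)(\C),\Z)$
that are positive for the complex orientations. In these bases $\tau_*$ has a
block matrix $\left(\begin{smallmatrix}1&*\\0&b\end{smallmatrix}\right)$; the
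upper left block is $1$ because $\tau$ fixes $\mu_m$.

The orientation of $A(\C)$ modulo $m$ is determined by $\exp(2\pi i/m)$ and the
trace isomorphism $H^{2a}_{\textup{\'et}}(A,\mu_m^{\otimes a})\cong\Z/m$, and
both are preserved by $\tau$. Hence $\det b=1$. Since
$\SL_{2a}(\Z)\to\SL_{2a}(\Z/m)$ is onto, the matrix lifts to an invertible
integral matrix of the same shape.
\end{proof}

The surgery argument requires $\dim W\ge3$. In the remaining cases the triple is
very special.

\begin{lemma}\label{l:small}
If $\dim W\le2$ and $\chi(\tau)=1$, then the triple $(G^\flat,J,W)$ of $X$ is
isomorphic to its conjugate by $\tau$.
\end{lemma}

\begin{proof}
\emph{Step 1: $J$ is large in a Levi subgroup.} The image of $H$ in
$G^\ssc\times C$ is $J\ltimes U$, with $U\subset G^\ssc$ unipotent. By the
theorem of Borel and Tits \cite[\S30.3]{Hum}, there is a parabolic subgroup
$P\subset G^\ssc$ that contains the normalizer of $U$ and satisfies
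$U\subset P^\uu$. The projection of $J$ to $G^\ssc$ lies in $P$, hence in a Levi
subgroup $M$ of $P$ \cite{Mos56}. Put $d=\dim P^\uu$, $r=\dim C_0$ and
$a=\dim A$. Then
\begin{align*}
\dim X&\ge(\dim M+2d+r+a)-(\dim J+d),\\
\dim_\R K/L&=(\dim M+2d+r+2a)-\dim J .
\end{align*}
Therefore $\dim W=2\dim X-\dim_\R K/L\ge\dim M+r-\dim J$. So $J^0$ has
codimension at most $2$ in $M\times C_0$.

A compact connected Lie group acting effectively and transitively on a manifold
of dimension at most $2$ is a torus or $\SO(3)$. Passing to maximal compact
subgroups, we find two possibilities:
\begin{enumerate}[(i)]
\item $J^0$ contains all the simple factors of $M$;
\item $J^0$ is generated by $C_0$, a maximal torus $T_M$ of $M$, and all the
simple factors of $M$ but one, the remaining factor being of type $A_1$.
\end{enumerate}
In case (i) let $T_M$ be any maximal torus of $M$.

\emph{Step 2: descent of $J$.} Give $G^\flat$ a $\Q$-structure for which
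$T=T_M\times C^\flat$ is a split maximal torus, and so identify $\tau(G^\flat)$
with $G^\flat$. Let $M_1$ be the product of the simple factors of $M$ contained
in $J$. It is generated by root subgroups, so it is defined over $\Q$. In case
(i) put $w=1$. In case (ii) let $w$ be a $\Q$-rational representative, of finite
order, of the reflection in the remaining factor. Put
\[
N=T\cup Tw,\qquad N_0=T_\tors\cup T_\tors w,\qquad D=J\cap N .
\]
The elements of $N_0$ have finite order and are fixed by $\tau$.

As $J\subset M\times C^\flat$ normalizes $J^0$, we have $J\subset M_1N$ in both
cases. Hence $J=M_1D$. Moreover $D\cap N_0$ is Zariski dense in $D$. In case (i)
this holds because $D\subset T$. In case (ii) we have $D^0=T_M\times C_0$, and
every component of $D$ meets $N_0$, because the image of $D$ in $C^\flat$ lies
in $\iota(C_0\cdot C[m])$. It follows that $\tau J=J$.

\emph{Step 3: descent of $W$.} A semisimple element of $J$ can be written as
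$yz$, with $y\in M_1$ and with $z\in N$ centralizing $M_1$. Then $z$ and $y$ are
semisimple, so $yz$ is conjugate under $M_1$ to an element of $D$. A
representation of $J$ is therefore determined by its character on $D\cap N_0$.
The points of this set are fixed by $\tau$, and the character values there are
sums of roots of unity. Hence $\tau W\cong W$.
\end{proof}

\section{Conjugate homogeneous spaces}\label{s:conj}

In this section we prove Theorem \ref{t:diff-intro}, Corollary \ref{c:field} and
Theorem \ref{t:sharp-intro}.

\begin{theorem}\label{t:diff}
Let $X$ be a homogeneous space of a connected algebraic group over $\C$. If
$\chi(\tau)=1$, then $X(\C)$ and $(\tau X)(\C)$ are diffeomorphic.
\end{theorem}

\begin{proof}
Let $(G^\flat,J,W)$ be the triple of $X$, and put $n=\dim W$. By
Lemma \ref{l:conj}, we must compare the manifolds of this triple and of its
conjugate. If $n\le2$, Lemma \ref{l:small} applies.

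Let $n\ge3$. Write $\rho_0\colon J\to G^\flat$ for the inclusion and
$\nu_0\colon J\to\OO_n$ for the representation $W$. With the isomorphisms of
Proposition \ref{p:B}, put
\[
\rho_1=\phi_{G^\flat}^{-1}\circ\tau\rho_0\circ\phi_J,\qquad
\nu_1=\tau\nu_0\circ\phi_J .
\]
The triple defined by $(\rho_1,\nu_1)$ is isomorphic to the conjugate triple. By
Proposition \ref{p:B} we have $B\rho_0\simeq B\rho_1$ and
$B\nu_0\simeq B\nu_1$.

Conjugation in $G^\flat$ or in $\OO_n$ changes neither these free homotopy
classes nor the isomorphism classes of the triples. So we may assume that
$\rho_j(L)\subset K$ and $\nu_j(L)\subset\OO(n)$ for $j=0,1$. The inclusions of
maximal compact subgroups induce homotopy equivalences of classifying spaces,
and $\dim K-\dim L+n=2\dim X$ is even. Proposition \ref{p:surgery} now gives the
diffeomorphism.
\end{proof}

\begin{subsec}\label{ss:field}
\emph{Proof of Corollary \ref{c:field}.}
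Let $\sigma_0,\sigma_1\colon F\hookrightarrow\C$ agree on $F_0$. We have
$\sigma_jF\cap\Q^\ab=\sigma_jF_0$, and $\Q^\ab/\Q$ is Galois. So $\sigma_jF$ and
$\Q^\ab$ are linearly disjoint over $\sigma_0F_0=\sigma_1F_0$. Hence
$\sigma_1\sigma_0^{-1}$ extends to an isomorphism
$\sigma_0F\cdot\Q^\ab\to\sigma_1F\cdot\Q^\ab$ that is the identity on $\Q^\ab$.
These fields are countable, so it extends to an automorphism $\tau$ of $\C$.
Apply Theorem \ref{t:diff} to $\tau$ and $X\times_{F,\sigma_0}\C$. \qed
\end{subsec}

\begin{subsec}\label{ss:example}
\emph{Construction of the spaces $X_a$.}
We move the example of \cite{BC}, which goes back in spirit to Serre \cite{Ser},
from $\pi_1$ to $\pi_2$. Let $m\ge3$. Choose a prime $\ell\equiv1\pmod m$ and an
element $b\in\mathbb F_\ell^\times$ of order $m$. Consider the central subgroup
\[
A=\{(z,z^b,z^{b^2},\dots,z^{b^{m-1}}):z\in\mu_\ell\}\subset(\SL_\ell)^m .
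\]
The cyclic shift $\gamma(g_0,\dots,g_{m-1})=(g_1,\dots,g_{m-1},g_0)$ has order
$m$ and acts on $A$ as the $b$-th power. Put
\[
H=\big((\SL_\ell)^m/A\big)\rtimes\langle\gamma\rangle .
\]
This group is defined over $\Q$. Choose a $\Q$-embedding $\rho\colon H\to\SL_N$.
For $a\in(\Z/m)^\times$, let $\psi_a$ be the character of $H$ that is trivial on
$H^0$ and sends $\gamma$ to $\exp(2\pi ia/m)$. Put
\[
G=\SL_N\times\Gm,\qquad X_a=G/(\rho,\psi_a)(H).
\]
The variety $X_a$ is affine, $\Pic(G)=0$, and $H^\kerchar=H^0$ is connected. By
construction $\tau X_a\cong X_{\chi(\tau)a}$.
\end{subsec}

\begin{lemma}\label{l:example}
We have $\pit(X_a)\cong\Z$. If $X_a(\C)$ and $X_{a'}(\C)$ are homotopy
equivalent, then $a'=\pm a$ in $(\Z/m)^\times$.
\end{lemma}

\begin{proof}
Here $H_1=H^0$, $\Hb=\langle\gamma\rangle$ and $S=1$. Theorem \ref{t:pi1} gives
\[
\pit(X_a)=\{(\gamma^j,v):v\in\Q,\ v\equiv aj/m \bmod\Z\}\cong\tfrac1m\Z .
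\]
The two generators of this group map to $\gamma^{\pm1/a}\in\pi_0(H)$.

We have $\pi_2(G(\C))=0$, the group $\pit(G)$ is torsion-free, and
$\pit(H^0)\cong A$ is finite. So the classifying map $X_a(\C)\to BH$ induces an
isomorphism $\pi_2(X_a(\C))\cong\pi_2(BH)\cong\Z/\ell$. The group $\pit(X_a)$
acts on it through the conjugation action of $\pi_0(H)$ on $A$. Its two
generators thus act by multiplication by $b^{1/a}$ and $b^{-1/a}$. This
unordered pair in $\mathbb F_\ell^\times$ is a homotopy invariant. Since $b$ has
order $m$, it determines $\pm a$.
\end{proof}

\begin{theorem}\label{t:sharp}
Conditions \textup{(i)}, \textup{(ii)} and \textup{(iii)} of
Theorem \ref{t:sharp-intro} are equivalent.
\end{theorem}

\begin{proof}
If $\chi(\tau)=1$, then (ii) is Theorem \ref{t:diff}. If $\chi(\tau)=-1$, compose
$\tau$ with complex conjugation, which induces a diffeomorphism between any
smooth complex variety and its complex conjugate. So (i) implies (ii), and (ii)
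clearly implies (iii).

If (i) fails, then $\chi(\tau)\not\equiv\pm1\pmod m$ for some $m\ge3$. The space
$X_1$ of \S\,\ref{ss:example} satisfies the hypotheses of (iii). By
Lemma \ref{l:example}, it is not homotopy equivalent to
$\tau X_1\cong X_{\chi(\tau)}$.
\end{proof}

\end{document}
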